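\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bt}{\mathbf t}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\VNP}{\mathsf{VNP}}

\begin{document}

\title{The complexity of $k$-Schur functions}
\author{Claude}
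\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacobi--Trudi formula writes every Schur function as a small determinant.
We show that the permanent can be obtained from a $k$-Schur function at $t=1$
by replacing the homogeneous symmetric functions with affine linear forms.
Consequently, $k$-Schur functions have determinantal formulas of polynomial
size if and only if the permanent does. The underlying formula also shows that
counting the reduced words of a permutation, counting its pipe dreams, and
counting standard strong $k$-tableaux are $\sharpP$-complete problems.
\end{abstract}

\maketitle

\section{Introduction}

The $k$-Schur functions $s_\lambda^{(k)}$ arose in work of Lapointe, Lascoux
and Morse on Macdonald positivity \cite{LLM}. At $t=1$, the only case
considered here, they form a basis of $\Lambda^k=\mathbb Z[h_1,\dots,h_k]$
\cite{LM} and represent the Schubert classes in the homology of the affine
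Grassmannian \cite{Lam}. Much of the theory of Schur functions has been carried
over to them, including the Pieri rule, tableaux, and the Robinson--Schensted
correspondence \cite{LM,LLMS}.

One property that has resisted is the Jacobi--Trudi formula
\begin{equation}\label{JT}
s_\lambda=\det\big(h_{\lambda_i-i+j}\big).
\end{equation}
Bravo and Lapointe \cite{BL} pointed out the lack of such a determinant. As a
substitute, they derived a signed expansion of $s_\lambda^{(k)}$ in the
$h_\mu$ from a recursion of Bernstein type. A raising operator formula was
later found by Blasiak, Morse, Pun and Summers \cite{BMPS}. Both expansions
have exponentially many terms in general.

We show in this article that the determinant is missing for a reason. For
every $g$ there is a $k$-Schur function, with $k$ and $|\lambda|$ polynomial
in $g$, such that
\begin{equation}\label{intromain}
s_\lambda^{(k)}\Big|_{h_1=L_1,\ \dots,\ h_k=L_k}=\per A ,
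\end{equation}
where $A$ is a $g\times g$ matrix of indeterminates and the $L_r$ are affine
linear forms in its entries (Theorem~\ref{thmper}). It follows that the
existence of a Jacobi--Trudi formula of polynomial size, with arbitrary affine
linear entries, is \emph{equivalent} to the failure of Valiant's conjecture on
the permanent and the determinant (Corollary~\ref{corJT}).

The formula behind \eqref{intromain} also settles the complexity of three
counting problems. We prove in Theorem~\ref{thmcount} that it is
$\sharpP$-complete to compute
\begin{enumerate}
\item the number of reduced words of a permutation $w$;
\item the value $\Sch_w(1,\dots,1)$ of a Schubert polynomial, that is, the
number of pipe dreams of $w$;
\item the coefficient of $x_1x_2\cdots x_{|\lambda|}$ in $s^{(k)}_\lambda$,
which for Schur functions is given by the hook-length formula.
\end{enumerate}
The first two problems are hard already for $4321$-avoiding permutations. This
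is sharp, since for $321$-avoiding permutations both numbers are determinants
\cite{BJS}. We also show that Schubert polynomials have no arithmetic circuits
of polynomial size unless the permanent does (Corollary~\ref{corSch}).

The enumeration of reduced words goes back to Stanley \cite{St} and to Edelman
and Greene \cite{EG}; see \cite{MPY} for the question of its complexity.
Dittmer and Pak \cite{DP} proved that counting the \emph{elements} of an
interval in the weak order is $\sharpP$-complete, whereas (1) counts its
maximal chains. Mukhopadhyay and Qiao \cite{MQ} placed Schubert polynomials in
$\VNP$ and their evaluation in $\sharpP$. To our knowledge, the hardness of
(1), (2) and (3) was open. The known hardness results for Kostka numbers,
Littlewood--Richardson coefficients \cite{Na} and Schubert structure constants
\cite{Sand} are of a different kind. They concern individual coefficients, and
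\eqref{JT} shows that a polynomial with hard coefficients can be easy to
evaluate.

The main motivation of \cite{BL} was to find a positive rule for the structure
constants of the $k$-Schur basis. We do not solve that problem, and our
results do not obstruct such a rule. What they show is that, if Valiant's
conjecture holds, the rule cannot be reached through a small determinant.

\section{Definitions}

\subsection{Basic definitions}
We follow \cite{M} for partitions and symmetric functions, with $h_0=1$ and
$h_r=0$ for $r<0$. Symmetric functions are regarded as polynomials in the
algebraically independent variables $h_1,h_2,\dots$. The \emph{exponential
specialization} is the ring homomorphism $\ex$ given by $\ex(h_r)=1/r!$. If $f$
is homogeneous of degree $d$, then $d!\,\ex(f)$ is the coefficient of
$x_1\cdots x_d$ in $f$. The number $\ex(s_\mu)$ is the inverse of the product
of the hook-lengths of $\mu$.

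\subsection{Schubert polynomials}
Most of this subsection can be found in \cite{MS} and \cite{BJS}. Permutations
are written in one-line notation, and $S_n\subset S_{n+1}$ in the usual way. We
write $\ell(w)$ for the length of $w$, $\Des(w)=\{i:w(i)>w(i+1)\}$ for its
descent set, and $\red(w)$ for its number of reduced words. For $a<b$, the
permutation $w\tau_{ab}$ is obtained by exchanging the entries in positions $a$
and $b$. We say that $(a,b)$ is a \emph{cover} of $w$ if
$\ell(w\tau_{ab})=\ell(w)+1$. This means that $w(a)<w(b)$ and that no position
between $a$ and $b$ holds a value between $w(a)$ and $w(b)$.

The Schubert polynomials $\Sch_w$ satisfy Monk's rule
\begin{equation}\label{monk}
(x_1+\dots+x_t)\,\Sch_w=\sum_{(a,b)}\Sch_{w\tau_{ab}},
\end{equation}
where the sum is over the covers of $w$ with $a\le t<b$. The number
$\pd(w)=\Sch_w(1,\dots,1)$ counts the pipe dreams of $w$. Let $1^j\times w$ be
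the permutation $1,\dots,j,w(1)+j,w(2)+j,\dots$. With $\ell=\ell(w)$,
Macdonald's identity gives
\begin{equation}\label{macdonald}
\pd(1^j\times w)=\frac1{\ell!}\sum (a_1+j)\cdots(a_\ell+j),
\end{equation}
where the sum is over the reduced words $a_1\cdots a_\ell$ of $w$. The Stanley
symmetric function $F_w$ is characterized by
\begin{equation}\label{stanley}
F_w(x_1,\dots,x_j)=\Sch_{1^j\times w}(x_1,\dots,x_j,0,0,\dots)
\qquad(j\ge1),
\end{equation}
and it satisfies $\ex(F_w)=\red(w)/\ell(w)!$.

We will also use the quantum Schubert polynomials $\Sch^q_w$ of \cite{FGP}.
The polynomial $\Sch_w^q\in\mathbb Z[x,q]$ does not depend on the $n$ for which
$w\in S_n$. It is homogeneous of degree $\ell(w)$, with $\deg x_i=1$ and
$\deg q_i=2$, and it reduces to $\Sch_w$ at $q=0$. It represents the Schubert
class $\sigma_w$ in the quantum cohomology ring $QH^*(Fl_n)$. In this ring, the
rule \eqref{monk} holds (with $b\le n$) after adding the terms
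\begin{equation}\label{qmonk}
q_a\cdots q_{b-1}\,\sigma_{w\tau_{ab}},\qquad a\le t<b\le n,\quad
\ell(w\tau_{ab})=\ell(w)-2(b-a)+1 .
\end{equation}
The length condition in \eqref{qmonk} forces $w(a)>w(c)$ for all $a<c\le b$.

\subsection{$k$-Schur functions}
The $k$-Schur functions are those of \cite{LM,BL}, indexed by partitions with
$\lambda_1\le k$. We need three facts about them.

First, by \cite{BMPS} and \cite{LLMS},
\begin{equation}\label{raising}
s_\lambda^{(k)}=\prod_{\substack{1\le i<j\le \ell(\lambda)\\ j-i\le k-\lambda_i}}
(1-\mathsf R_{ij})\;h_\lambda ,
\end{equation}
where the raising operator $\mathsf R_{ij}$ adds $1$ to the $i$th index and
subtracts $1$ from the $j$th. In particular $s_\lambda^{(k)}=s_\lambda$ when
$k\ge|\lambda|$.

Second, the number $f^{(k)}_\lambda=|\lambda|!\,\ex(s^{(k)}_\lambda)$ counts the
\emph{standard strong $k$-tableaux} of shape $\lambda$ \cite{LLMS}. These are
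the saturated chains of $(k+1)$-cores from $\emptyset$ to the core of
$\lambda$, in which one connected component of each successive difference is
marked.

Third, $k$-Schur functions and quantum Schubert polynomials are related by an
explicit form of Peterson's isomorphism. Let $n=k+1$. For $0\le i\le n$, let
$R_i$ be the rectangle with $i$ rows of length $n-i$. For $0<i<n$, let $R_i'$
be $R_i$ without its corner cell. The following is the theorem of Lam and
Shimozono \cite{LS}, together with its Grassmannian case. It is normalized
using the involution $\omega$, which permutes the $k$-Schur functions.

\begin{theorem}[\cite{LS}]\label{thmLS}
There is a ring homomorphism
$\Phi:QH^*(Fl_n)\to\Lambda^k[s_{R_1}^{-1},\dots,s_{R_k}^{-1}]$ such that
\[
\Phi(x_1+\dots+x_i)=\frac{s_{R_i'}}{s_{R_i}},\qquad
\Phi(q_i)=\frac{s_{R_{i-1}}s_{R_{i+1}}}{s_{R_i}^2}\qquad(1\le i\le k),
\]
and such that for every $w\in S_n$,
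\begin{equation}\label{peterson}
\Phi(\sigma_w)\prod_{i\in\Des(w)}s_{R_i}=s^{(k)}_{\lambda_n(w)} .
\end{equation}
If $\Des(w)=\{N\}$ and $\Sch_w=s_\mu(x_1,\dots,x_N)$, then \eqref{peterson} is
the Schur function indexed by the complement of $\mu$ in $R_N$.
\end{theorem}

The partition $\lambda_n(w)$ is given in \cite{LS} by an explicit rule, which
takes time polynomial in $n$. Comparing degrees shows that
$|\lambda_n(w)|=\sum_{i\in\Des(w)}i(n-i)-\ell(w)$.

\subsection{Complexity}
We refer to \cite{Bu} for this material. The \emph{determinantal complexity}
$\dc(f)$ of a polynomial $f$ over $\mathbb C$ is the smallest size of a matrix
with affine linear entries whose determinant is $f$. Thus
$\dc(s_\lambda)\le\ell(\lambda)$. Valiant's conjecture states that the
determinantal complexity of the $g\times g$ permanent is not bounded by a
polynomial in $g$. Its stronger form states the same for the size of arithmetic
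circuits.

The class $\VNP$ consists of the families of polynomials of the form
$\sum_{b\in\{0,1\}^M}G(b,x)$, where $M$, the degree of $G$ and the circuit size
of $G$ are polynomially bounded. Every family in $\VNP$ is obtained from
permanents of polynomial size by substituting variables and constants for the
entries \cite{V1}.

A function in $\sharpP$ is \emph{$\sharpP$-complete} if every function in
$\sharpP$ can be computed in polynomial time with an oracle for it. The
permanent of matrices with entries $0$ and $1$ is $\sharpP$-complete
\cite{V2}. Permutations are input in one-line notation, and $k$ and $\lambda$
in unary.

\section{The Jacobi--Trudi formula}

We record three forms of \eqref{JT}. Let $\bu=(u_1<\dots<u_N)$ be positive
integers, and let $w(\bu)$ be the permutation that lists $u_1,\dots,u_N$ and
then the remaining positive integers in increasing order. Its Schubert
polynomial is $s_\mu(x_1,\dots,x_N)$, where $\mu_{N+1-a}=u_a-a$. Reversing the
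rows and the columns in \eqref{JT} gives
\begin{equation}\label{JT1}
F_{w(\bu)}=s_\mu=\det\big(h_{u_a-j}\big)_{1\le a,j\le N}.
\end{equation}
If $u_N\le n$, the complement of $\mu$ in $R_N$ has parts $n-N-u_a+a$. Hence,
by Theorem~\ref{thmLS},
\begin{equation}\label{JT2}
s_{R_N}\,\Phi(\sigma_{w(\bu)})=\det\big(h_{n-N+j-u_a}\big)_{1\le a,j\le N}.
\end{equation}
Finally, $(u-1)!\,\ex(h_{u-j})$ is a monic polynomial in $u$ of degree $j-1$.
Therefore
\begin{equation}\label{JT3}
\ex(F_{w(\bu)})=\frac{\Delta(\bu)}{\prod_a(u_a-1)!},\qquad\text{where }
\Delta(\bu)=\prod_{a<b}(u_b-u_a).
\end{equation}

\section{The main formula}

The hard cases are very close to the permutations $w(\bu)$. They differ from
them by a product of commuting simple transpositions.

\begin{definition}
A sequence $\bu=(u_1,\dots,u_N)$ of integers is \emph{$m$-sparse} if $u_1>1$
and $u_{a+1}-u_a>m$ for all $a$. A set
$\bt=\{t_1<\dots<t_m\}\subseteq\{1,\dots,N-1\}$ is a set of \emph{cuts} if it
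does not contain two consecutive integers. In that case, $w(\bu,\bt)$ is
obtained from $w(\bu)$ by exchanging the entries in positions $t$ and $t+1$ for
every $t\in\bt$.
\end{definition}

\begin{example}
If $\bu=(2,5,8,11)$ and $\bt=\{1,3\}$, then
\[
w(\bu,\bt)=5,2,11,8,1,3,4,6,7,9,10 .
\]
\end{example}

The descent set of $w(\bu,\bt)$ is $\bt\cup\{N\}$. This permutation is a union
of three increasing subsequences, and so it avoids the pattern $4321$.

Let $U_c\bu$ be the sequence obtained by adding $1$ to $u_c$. We let $U_c$ act
on functions of $\bu$ by $(U_cf)(\bu)=f(U_c\bu)$. These operators commute. Note
that $U_c\bu$ is $(m-1)$-sparse when $\bu$ is $m$-sparse.

\begin{lemma}\label{lemcovers}
Let $\bu$ be $1$-sparse, let $\bt\cup\{t\}$ be a set of cuts with $t\notin\bt$,
and let $w=w(\bu,\bt)$.
\begin{enumerate}
\item The only cover $(a,b)$ of $w$ with $a\le t<b\le N$ is $(t,t+1)$. It
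produces $w(\bu,\bt\cup\{t\})$.
\item For each $a\le N$ there is exactly one cover $(a,b)$ with $b>N$. It
produces $w(U_c\bu,\bt)$, where $u_c=w(a)$. Moreover, $c\le t$ if and only if
$a\le t$.
\item No pair $(a,b)$ satisfies the conditions in \eqref{qmonk}.
\end{enumerate}
\end{lemma}

\begin{proof}
None of $t-1,t,t+1$ belongs to $\bt$. Hence $w(t)=u_t$ and $w(t+1)=u_{t+1}$,
the positions before $t$ hold $u_1,\dots,u_{t-1}$ in some order, and the
positions $t+2,\dots,N$ hold $u_{t+2},\dots,u_N$ in some order. Suppose that
$a\le t<b\le N$. If $a<t$, then $w(a)<w(t)<w(b)$. If $b>t+1$, then
$w(a)<w(t+1)<w(b)$. This proves (1).

Since $\bu$ is $1$-sparse, the value $w(a)+1$ lies in a position $b>N$, and
$(a,b)$ is a cover. The entries after position $N$ increase, so this value lies
between $a$ and the position of any larger value among them. Hence there is no
other cover of this kind. After the exchange, the entries after position $N$
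still increase. This proves (2).

A pair as in \eqref{qmonk} would satisfy $w(a)>w(t+1)$ with $a\le t$, which is
impossible. This proves (3).
\end{proof}

\begin{proposition}\label{propmain}
Let $\bt=\{t_1,\dots,t_m\}$ be a set of cuts, let $\bu$ be $m$-sparse, and let
$w=w(\bu,\bt)$. Then
\begin{equation}\label{mainF}
F_w=\prod_{p=1}^m\Big(\sum_{c>t_p}U_c\Big)\det\big(h_{u_a-j}\big).
\end{equation}
Furthermore, if $n=k+1\ge u_N$, then
\begin{equation}\label{mainS}
s^{(k)}_{\lambda_n(w)}=\prod_{p=1}^m
\Big(s_{R'_{t_p}}-s_{R_{t_p}}\sum_{c\le t_p}U_c\Big)
\det\big(h_{n-N+j-u_a}\big).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $m$. The case $m=0$ is given by \eqref{JT1} and
\eqref{JT2}. For $m>0$, write $t=t_m$, $\bt'=\bt\setminus\{t\}$ and
$w'=w(\bu,\bt')$.

Apply \eqref{monk} to $1^j\times w'$ at $j+N$ and at $j+t$, and subtract. The
covers $(a,b)$ with $a\le j+t$ and $b>j+N$ cancel. No cover has $a\le j$ and
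$j+t<b\le j+N$, because the entry in position $j+t$ intervenes. The remaining
covers are described by Lemma~\ref{lemcovers}, and we get
\[
(x_{j+t+1}+\dots+x_{j+N})\,\Sch_{1^j\times w'}
=\sum_{c>t}\Sch_{1^j\times w(U_c\bu,\bt')}-\Sch_{1^j\times w}.
\]
Setting $x_i=0$ for $i>j$ and using \eqref{stanley}, we obtain
$F_w=\sum_{c>t}F_{w(U_c\bu,\bt')}$. (This is an instance of the transition
equation of Lascoux and Sch\"utzenberger \cite{LSch}.) Each $U_c\bu$ is
$(m-1)$-sparse, so \eqref{mainF} follows by induction.

In $QH^*(Fl_n)$, Monk's rule and Lemma~\ref{lemcovers} give
\[
\sigma_w=(x_1+\dots+x_t)\,\sigma_{w'}-\sum_{c\le t}\sigma_{w(U_c\bu,\bt')},
\]
with no quantum terms. The last entry of $U_c\bu$ is still $u_N\le n$. Apply
$\Phi$ and multiply by $s_{R_N}\prod_p s_{R_{t_p}}$. Then \eqref{mainS} follows
from \eqref{peterson} and the induction hypothesis.
\end{proof}

\begin{example}
Let $\bu=(2,4)$ and $\bt=\{1\}$, so that $w=4213$. Formula \eqref{mainF} gives
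$F_w=h_1h_3-h_4=s_{31}$. For $n=5$ we have $R_1=(4)$ and $R_1'=(3)$, and the
right-hand side of \eqref{mainS} is
\[
h_3\begin{vmatrix}h_2&h_3\\ h_0&h_1\end{vmatrix}
-h_4\begin{vmatrix}h_1&h_2\\ h_0&h_1\end{vmatrix}=s_{321}+s_{42}.
\]
This is $s^{(4)}_{321}$, in agreement with \eqref{raising}.
\end{example}

Each factor in \eqref{mainF} and \eqref{mainS} acts on many rows of the
determinant at once. The next lemma shows that a product of such factors can
turn a determinant into a permanent. The cancellation used at the end of its
proof is the one behind Ryser's formula \cite{Ry}.

\begin{lemma}\label{lemarrow}
Let $g\ge2$, $N=g(g+1)$, and $t_p=pg$ for $1\le p\le g$. Let $A$ be a
$g\times g$ matrix of indeterminates. There is an $N\times N$ matrix $M$, whose
entries are affine linear forms in the entries of $A$ with rational
coefficients, such that for all constants $d_1,\dots,d_g$,
\begin{equation}\label{arrow}
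\sum_{\pi\in S_N}\sgn(\pi)\prod_{a=1}^N M_{a,\pi(a)}
\prod_{p=1}^g\Big(d_p-\sum_{a\le t_p}\pi(a)\Big)=\per A .
\end{equation}
\end{lemma}

\begin{proof}
Denote the integer $i+jg$ by $(i,j)$, where $1\le i\le g$ and $0\le j\le g$.
Then $(i,j)\le t_p$ if and only if $j<p$. For $1\le i,j\le g$, put
\[
\zeta_{ij}=\frac{A_{j,i}-A_{j+1,i}}{gj},\qquad\text{with }A_{g+1,i}=0 .
\]
The nonzero entries of $M$ are
\[
M_{(i,0),(i,0)}=\sum_{j=1}^g\zeta_{ij},\qquad M_{(i,0),(i,j)}=\zeta_{ij},\qquad
M_{(i,j),(i,0)}=M_{(i,j),(i,j)}=1\qquad(j\ge1).
\]
A permutation $\pi$ contributing to \eqref{arrow} is determined by a sequence
$(j_1,\dots,j_g)$ in $\{0,\dots,g\}$. It exchanges $(i,0)$ with $(i,j_i)$ for
each $i$ and fixes everything else. Its signed weight is
$\prod_i\theta_i(j_i)$, where $\theta_i(0)=\sum_j\zeta_{ij}$ and
$\theta_i(j)=-\zeta_{ij}$ for $j\ge1$. Observe that
\begin{equation}\label{zerosum}
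\sum_{j=0}^g\theta_i(j)=0 .
\end{equation}
The $i$th exchange increases $\sum_{a\le t_p}\pi(a)$ by $gj_i$ if $j_i\ge p$,
and leaves it unchanged otherwise. The left-hand side of \eqref{arrow} is
therefore
\[
\sum_{j_1,\dots,j_g}\ \prod_{i=1}^g\theta_i(j_i)\
\prod_{p=1}^g\Big(d_p'-\sum_{i=1}^g gj_i\,\chi(j_i\ge p)\Big),
\]
where the $d'_p$ are constants and $\chi$ is $1$ or $0$ according as its
argument is true or false. Expand the product over $p$. By \eqref{zerosum}, a
term sums to zero unless it involves every $j_i$. Since there are only $g$
factors, the surviving terms correspond to the bijections $p\mapsto i$. The
contribution of a pair $(p,i)$ is
\[
-\sum_{j\ge p}\theta_i(j)\,gj=\sum_{j\ge p}(A_{j,i}-A_{j+1,i})=A_{p,i},
\]
and so the total is $\per A$.
\end{proof}

\begin{example}
For $g=2$, the matrix $M$ consists of two interleaved blocks
\[
\begin{pmatrix}\zeta_{i1}+\zeta_{i2}&\zeta_{i1}&\zeta_{i2}\\ 1&1&0\\ 1&0&1\end{pmatrix},
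\]
which occupy the rows and columns $1,3,5$ and $2,4,6$. The cuts are $2$ and
$4$.
\end{example}

We can now state our first main result.

\begin{theorem}\label{thmper}
Let $A$ be a $g\times g$ matrix of indeterminates, with $g\ge2$. There are an
integer $k=O(g^4)$, a partition $\lambda$ with $\lambda_1\le k$ and
$|\lambda|=O(g^7)$, and affine linear forms $L_r$ in the entries of $A$ with
rational coefficients, such that
\[
s_\lambda^{(k)}\Big|_{h_r=L_r}=\per A .
\]
The same holds, with other forms $L_r$, for the Stanley symmetric function of a
$4321$-avoiding permutation in $S_{k+1}$.
\end{theorem}

\begin{proof}
Take $N$, $\bt$ and $M$ as in Lemma~\ref{lemarrow}, and put
\[
u_a=(a+1)(N+g),\qquad n=k+1=(N+2)(N+g).
\]
Then $\bu$ is $g$-sparse and $u_N\le n$. Let $w=w(\bu,\bt)$ and
$\lambda=\lambda_n(w)$. We have $|\lambda|\le(g+1)Nn=O(g^7)$.

For $1\le a\le N$ and $0\le r<N+g$, define
$\gamma_{a,r}=\sum_{c=1}^NM_{a,c}\,c^{\,r}$. Let
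$V=\det(c^{N-j})_{1\le c,j\le N}$, a nonzero integer. By multilinearity in the
rows, for any integers $0\le e_a\le g$ we have
\begin{equation}\label{multilin}
\det\big(\gamma_{a,\,N-j+e_a}\big)
=V\sum_{\pi\in S_N}\sgn(\pi)\prod_aM_{a,\pi(a)}\,\pi(a)^{e_a}.
\end{equation}

Consider first \eqref{mainS}. Row $a$ of the determinants that occur there
involves only the variables $h_{n-u_a-r}$ with $0\le r<N+g$. As $a$ and $r$
vary, these indices are distinct, positive, and smaller than $n-2N$. On the
other hand, by \eqref{JT}, the functions $s_{R_t}$ and $s_{R_t'}$ with $t\le N$
involve only the variables $h_i$ with $i\ge n-2N$. We may thus substitute
\[
h_{n-u_a-r}=\gamma_{a,r}
\]
and $h_i=1/i!$ for all other $i$. Then $s_{R_{t_p}}$ becomes the nonzero
constant $\ex(s_{R_{t_p}})$, and $s_{R'_{t_p}}/s_{R_{t_p}}$ becomes a constant
$d_p$. The operator $\prod_aU_a^{e_a}$ sends the determinant in \eqref{mainS}
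to one whose specialization is \eqref{multilin}. In other words, $U_a$ acts on
the term indexed by $\pi$ as multiplication by $\pi(a)$. By
Lemma~\ref{lemarrow}, $s_\lambda^{(k)}$ specializes to
$V\prod_p\ex(s_{R_{t_p}})\cdot\per A$. Rescaling a row of $A$ removes the
constant.

For \eqref{mainF}, substitute instead $h_{u_a-N+r}=\gamma_{a,r}$. These indices
are again distinct and positive, and $U_a$ again acts as $\pi(a)$. Since
$\sum_{a>t_p}\pi(a)=\binom{N+1}2-\sum_{a\le t_p}\pi(a)$, Lemma~\ref{lemarrow}
shows that $F_w$ specializes to $V\per A$.
\end{proof}

\begin{corollary}\label{corJT}
The following statements are equivalent.
\begin{enumerate}
\item There is a polynomial $P$ such that, for all $k$ and $\lambda$, the
function $s_\lambda^{(k)}$ is the determinant of a matrix of size at most
$P(|\lambda|)$ whose entries are affine linear in $h_1,\dots,h_k$.
\item The determinantal complexity of the $g\times g$ permanent is bounded by a
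polynomial in $g$.
\end{enumerate}
The same equivalence holds with arithmetic circuits in place of determinants.
\end{corollary}

\begin{proof}
Theorem~\ref{thmper} shows that (1) implies (2). For the converse we may assume
$k\le|\lambda|$. Expand \eqref{raising} as a sum over bits $b_{ij}\in\{0,1\}$,
one for each factor. The summand is
\[
\prod_{i,j}(1-2b_{ij})\ \prod_i\ \sum_{r=0}^kh_r\,
\chi\Big(\lambda_i+\sum_jb_{ij}-\sum_jb_{ji}=r\Big).
\]
Each $\chi$ can be written by Lagrange interpolation as a polynomial of degree
at most $2|\lambda|$ in a linear form of the bits. Hence every sequence of
$k$-Schur functions of polynomially bounded degree lies in $\VNP$. Choose for
each $d$ a function of degree at most $d$ with the largest determinantal
complexity. These functions are specializations of permanents of polynomial
size, so (2) implies (1). The proof for circuits is the same.
\end{proof}

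\begin{remark}
It is essential that $k$ be allowed to grow. For fixed $k$, every $k$-Schur
function is a product of rectangular Schur functions and of one among finitely
many other $k$-Schur functions \cite{LM}. It is therefore a determinant of size
linear in $|\lambda|$.
\end{remark}

\begin{corollary}\label{corSch}
If the Schubert polynomials $\Sch_w$, for $w\in S_n$, have arithmetic circuits
of size polynomial in $n$, then the permanent has arithmetic circuits of
polynomial size.
\end{corollary}

\begin{proof}
Let $w$ be the permutation of Theorem~\ref{thmper}, and let $j=\ell(w)$. By
\eqref{stanley}, the polynomial $F_w(x_1,\dots,x_j)$ has a circuit of
polynomial size. Write $F_w=G(e_1,\dots,e_j)$ in terms of elementary symmetric
functions. Bl\"aser and Jindal \cite{BJ} proved that the circuit size of $G$ is
bounded by a polynomial in $j$, $\deg G$ and the circuit size of
$G(e_1,\dots,e_j)$ in the variables $x_1,\dots,x_j$. The $e_i$ are computed
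from the $h_r$ by the recurrence $\sum_i(-1)^ie_ih_{r-i}=0$. Hence $F_w$ has a
circuit of polynomial size in the $h_r$, and Theorem~\ref{thmper} applies.
\end{proof}

Theorem~\ref{thmper} uses the freedom to choose the values of the $h_r$. Our
second main result is that hardness persists at the single point $h_r=1/r!$.

\begin{theorem}\label{thmcount}
Each of the following functions is $\sharpP$-complete:
\begin{enumerate}
\item the number $\red(w)$ of reduced words of a permutation;
\item the number $\pd(w)=\Sch_w(1,\dots,1)$ of pipe dreams of a permutation;
\item the number $f_\lambda^{(k)}$ of standard strong $k$-tableaux of shape
$\lambda$.
\end{enumerate}
In \textup{(1)} and \textup{(2)}, the permutation may be required to avoid
$4321$.
\end{theorem}

\begin{proof}
All three functions count objects of polynomial size that can be recognized in
polynomial time, so they belong to $\sharpP$. We will show in
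Proposition~\ref{propfinal} that the permanent of a matrix with entries $0$ and
$1$ can be computed in polynomial time from the numbers $\red(w(\bu,\bt))$.
This gives (1).

Let $\ell=\ell(w)$. By \eqref{macdonald}, $\pd(1^j\times w)$ is a polynomial in
$j$ of degree $\ell$, with leading coefficient $\red(w)/\ell!$. Thus $\red(w)$
is obtained by interpolation from the values at $j=0,\dots,\ell$. Since
$1^j\times w$ avoids $4321$ whenever $w$ does, this gives (2).

For (3), we compute $\ex\circ\,\Phi$ on the generators. The shapes $R_i$ and
$R_i'$ have the same number of standard tableaux, so
$\ex(s_{R_i'})/\ex(s_{R_i})=i(n-i)$. The product of the hook-lengths of $R_i$
is $H(n)/\big(H(i)H(n-i)\big)$, where $H(a)=0!\,1!\cdots(a-1)!$. Since
$H(i-1)H(i+1)=i\,H(i)^2$, we find
\[
\ex\Phi(x_i)=n+1-2i,\qquad \ex\Phi(q_i)=i(n-i).
\]
Fix $w\in S_{n_0}$. For every $n\ge n_0$, formula \eqref{peterson} now reads
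\begin{equation}\label{dimension}
\frac{f^{(n-1)}_{\lambda_n(w)}}{|\lambda_n(w)|!\ \prod_{i\in\Des(w)}\ex(s_{R_i})}
=\Sch^q_w\Big|_{x_i=n+1-2i,\ q_i=i(n-i)} .
\end{equation}
The polynomial $\Sch_w^q$ is independent of $n$ and homogeneous of degree
$\ell$. Each $q_i$ has degree $2$ in $\Sch_w^q$ but is replaced by a linear
function of $n$. Hence the right-hand side of \eqref{dimension} is a polynomial
in $n$ of degree at most $\ell$, in which the coefficient of $n^\ell$ is
$\Sch_w(1,\dots,1)$. So $\pd(w)$ is obtained by interpolation from
\eqref{dimension} at $n=n_0,\dots,n_0+\ell$. This gives (3).
\end{proof}

\section{The reduction}

Throughout this section we assume an oracle for the numbers
$\red(w(\bu,\bt))$. The idea is that, up to explicit factorials, these numbers
are the values of a polynomial in $\bu$. This polynomial can then be evaluated
at points that do not correspond to any permutation. It is a discrete relative
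of the degree polynomials of Postnikov and Stanley \cite{PS}, which are
derivatives of the Vandermonde determinant.

Fix $N$ and a set of cuts $\bt=\{t_1<\dots<t_m\}$. Let $\mathcal C$ be the set
of sequences $\bc=(c_1,\dots,c_m)$ with $t_p<c_p\le N$. For
$\bc\in\mathcal C$, let $\be=\be(\bc)$ be its content, so that $e_a$ is the
number of $p$ with $c_p=a$. Define
\begin{equation}\label{defQ}
Q_\bt(\bu)=\sum_{\bc\in\mathcal C}\Delta(\bu+\be)
\prod_{a=1}^N\ \prod_{r=e_a}^{m-1}(u_a+r).
\end{equation}
This is a polynomial in $u_1,\dots,u_N$ with integer coefficients, of degree at
most $D=\binom N2+Nm$.

\begin{lemma}\label{lemeval}
For any $\bu\in\mathbb Z^N$, the oracle allows us to compute $Q_\bt(\bu)$ in
time polynomial in $N$ and $\max_a|u_a|$.
\end{lemma}

\begin{proof}
Suppose first that $\bu$ is $m$-sparse, and let $w=w(\bu,\bt)$. By
\eqref{mainF} and \eqref{JT3},
\[
\frac{\red(w)}{\ell(w)!}=\sum_{\bc\in\mathcal C}
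\frac{\Delta(\bu+\be)}{\prod_a(u_a+e_a-1)!}
=\frac{Q_\bt(\bu)}{\prod_a(u_a+m-1)!}.
\]
Since $w\in S_{u_N}$, one call to the oracle gives $Q_\bt(\bu)$.

In general, the sequence $\bu+s\,(1,2,\dots,N)$ is $m$-sparse for every integer
$s\ge2\max_a|u_a|+m+2$. The value of $Q_\bt$ at this sequence is a polynomial
in $s$ of degree at most $D$. We compute it at $D+1$ consecutive such values of
$s$, interpolate, and set $s=0$.
\end{proof}

The cuts divide $\{1,\dots,N\}$ into \emph{blocks}
$B_b=\{a:t_b<a\le t_{b+1}\}$ for $0\le b\le m$, where $t_0=0$ and
$t_{m+1}=N$. Let $z_1,\dots,z_m$ be indeterminates, and put
\[
y_0=0,\qquad y_b=z_1+\dots+z_b .
\]
We write $b(a)$ for the index of the block containing $a$, and $[z]\,G$ for the
coefficient of $z_1z_2\cdots z_m$ in a power series $G$. The variable $z_p$
occurs in $y_{b(a)}$ exactly when $t_p<a$. Hence the number of sequences
$\bc\in\mathcal C$ with content $\be$ is $[z]\prod_ay_{b(a)}^{e_a}/e_a!$. For
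any function $\phi$ on $\mathbb N^N$ we thus have
\begin{equation}\label{egf}
\sum_{\bc\in\mathcal C}\phi(\be(\bc))
=[z]\sum_{\be\in\mathbb N^N}\phi(\be)\prod_a\frac{y_{b(a)}^{\,e_a}}{e_a!}.
\end{equation}

\begin{definition}
Let $\Gamma$ be a graph on the vertex set $\{0,1,\dots,m\}$, with loops and
multiple edges allowed. We set
\[
Z(\Gamma)=[z]\prod_{\{b,b'\}}\big(1-(y_b-y_{b'})^2\big),
\]
where the product is over the edges of $\Gamma$.
\end{definition}

\begin{lemma}\label{lemZ}
The oracle allows us to compute $Z(\Gamma)$ in time polynomial in $m$ and the
number of edges of $\Gamma$.
\end{lemma}

\begin{proof}
Loops do not affect $Z(\Gamma)$, so we may assume that there is a loop at every
vertex. Number the edges $\nu=1,\dots,E$, and let $b_\nu,b'_\nu$ be the ends of
edge $\nu$. Choose $N=4E$, and choose the cuts so that $|B_b|$ is twice the
degree of the vertex $b$. Every block then has at least four elements, so $\bt$
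is indeed a set of cuts. Label the elements of $\{1,\dots,N\}$ as
\[
a_\nu^+,\ a_\nu^-\in B_{b_\nu},\qquad
\bar a_\nu^+,\ \bar a_\nu^-\in B_{b'_\nu}\qquad(1\le\nu\le E).
\]
Given parameters $X$ and $Y$, define $\bu=\bu(X,Y)$ by
\[
u_{a_\nu^\pm}=\pm X+\nu Y+1,\qquad u_{\bar a_\nu^\pm}=\pm X+\nu Y .
\]
Then $Q_\bt(\bu(X,Y))$ is a polynomial in $X$ and $Y$ of degree at most $D$. By
Lemma~\ref{lemeval} we can compute its values for $0\le X,Y\le D$, and hence
all of its coefficients.

Consider the term of \eqref{defQ} indexed by $\bc$. Its linear factors are of
four kinds.
\begin{itemize}
\item[(a)] There are $(N-1)m$ factors $u_a+r$. The coefficient of $X$ in each
is the sign of the label $a$, and $m-e_a$ of them belong to $a$.
\item[(b)] There are $4E^2$ factors of $\Delta(\bu+\be)$ coming from two labels
of opposite signs. The coefficient of $X$ in each is $\pm2$.
\item[(c)] There are $4E(E-1)$ factors coming from two labels of the same sign
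attached to different edges $\nu,\nu'$. They do not involve $X$, and the
coefficient of $Y$ in each is $\pm(\nu-\nu')$.
\item[(d)] For each edge $\nu$ and each sign $\varepsilon$, there is the factor
coming from $a_\nu^\varepsilon$ and $\bar a_\nu^\varepsilon$. It is the
constant $\pm(1+e_{a_\nu^\varepsilon}-e_{\bar a_\nu^\varepsilon})$.
\end{itemize}
The signs $\pm$ in (b), (c) and (d) depend only on the order of the labels, and
not on $\bc$. It follows that the coefficient of
$X^{(N-1)m+4E^2}\,Y^{4E(E-1)}$ in $Q_\bt(\bu(X,Y))$ is
\begin{equation}\label{leading}
C\sum_{\bc\in\mathcal C}\ \prod_{\nu=1}^E\ \prod_{\varepsilon=\pm1}
\varepsilon^{\,e_{a_\nu^\varepsilon}+e_{\bar a_\nu^\varepsilon}}
\big(1+e_{a_\nu^\varepsilon}-e_{\bar a_\nu^\varepsilon}\big),
\end{equation}
where $C=\pm2^{4E^2}\prod_{\nu<\nu'}(\nu'-\nu)^8$ is nonzero and its sign is
easily computed.

We evaluate the sum in \eqref{leading} by means of \eqref{egf}. The sum over
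$\be$ splits into a product over the pairs $(\nu,\varepsilon)$. With
$y=y_{b_\nu}$ and $\bar y=y_{b'_\nu}$, the factor indexed by
$(\nu,\varepsilon)$ is
\[
\sum_{e,\bar e\ge0}(1+e-\bar e)\,
\frac{(\varepsilon y)^e}{e!}\,\frac{(\varepsilon\bar y)^{\bar e}}{\bar e!}
=\big(1+\varepsilon(y-\bar y)\big)\exp\big(\varepsilon(y+\bar y)\big).
\]
When the two values of $\varepsilon$ are multiplied together, the exponentials
cancel and leave $1-(y-\bar y)^2$. Therefore \eqref{leading} equals
$C\,Z(\Gamma)$.
\end{proof}

\begin{proposition}\label{propfinal}
The oracle allows us to compute the permanent of a $g\times g$ matrix $A$ with
entries $0$ and $1$ in time polynomial in $g$.
\end{proposition}

\begin{proof}
Let $m=2g$. Since $z_p=y_p-y_{p-1}$, we have
\begin{equation}\label{polar}
2z_pz_{p'}=(y_p-y_{p'-1})^2+(y_{p-1}-y_{p'})^2
-(y_p-y_{p'})^2-(y_{p-1}-y_{p'-1})^2 .
\end{equation}
Add these identities over the pairs $(p,p')=(i,g+j)$ with $A_{ij}=1$. We obtain
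two graphs $\Gamma_+$ and $\Gamma_-$, each with at most $2g^2$ edges, such that
\[
\varphi_+-\varphi_-=2\sum_{i,j}A_{ij}\,z_iz_{g+j},
\]
where $\varphi_\pm$ is the sum of $(y_b-y_{b'})^2$ over the edges $\{b,b'\}$ of
$\Gamma_\pm$.

For $\alpha,\beta\in\mathbb N$, let $\Gamma(\alpha,\beta)$ consist of $\alpha$
copies of each edge of $\Gamma_+$ and $\beta$ copies of each edge of
$\Gamma_-$. Expanding by the binomial theorem and keeping the terms of degree
$2g$ in $z$, we see that $Z(\Gamma(\alpha,\beta))$ is a polynomial in $\alpha$
and $\beta$ of degree at most $g$. Its homogeneous component of degree $g$ is
\begin{equation}\label{top}
[z]\ \frac{(-\alpha\varphi_+-\beta\varphi_-)^g}{g!}.
\end{equation}
By Lemma~\ref{lemZ} we can compute $Z(\Gamma(\alpha,\beta))$ for
$0\le\alpha,\beta\le g$, and so we can find \eqref{top} by interpolation. At
$\alpha=-1$ and $\beta=1$, it equals
\[
[z]\ \frac{1}{g!}\Big(2\sum_{i,j}A_{ij}\,z_iz_{g+j}\Big)^g=2^g\per A .\qedhere
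\]
\end{proof}

\begin{example}
Let $g=1$ and $A=(1)$. Identity \eqref{polar} becomes
$2z_1z_2=(y_0-y_2)^2-(y_1-y_2)^2-(y_0-y_1)^2$. Up to a loop, $\Gamma_+$ has the
single edge $\{0,2\}$, while $\Gamma_-$ has the edges $\{1,2\}$ and $\{0,1\}$.
Then
\[
Z(\Gamma(\alpha,\beta))=[z_1z_2]\,\big(1-(z_1+z_2)^2\big)^\alpha
(1-z_1^2)^\beta(1-z_2^2)^\beta=-2\alpha ,
\]
whose value at $\alpha=-1$ is $2\per A$.
\end{example}

\end{document}
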